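\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{note}[theorem]{Note}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\FS}{\omega_{FS}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{On K\"ahler--Einstein metrics expressed by algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a K\"ahler--Einstein metric on a projective manifold has to be homogeneous if its coefficients are algebraic functions of the coordinates and their conjugates. The answer is no: we give a formula, containing a single square root, for the K\"ahler--Einstein metric of a non-homogeneous Fano manifold of dimension $9$. It is the first member of an infinite series, which exhausts the algebraic metrics on the $\PP^1$-bundles of Koiso and Sakane. In negative curvature we prove that the metric is not algebraic on almost every hypersurface of general type. Special varieties of general type are not covered.

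The first result rests on a Diophantine analysis of one polynomial, and the second on estimates of the volume form along a degeneration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the following question. Let $X$ be a projective manifold with a K\"ahler--Einstein form $\omega=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$, where the coordinates $z_j$ are rational functions on $X$. Both the manifold and the equation $\Ric\omega=\lambda\omega$ are algebraic. When are the $g_{j\bar k}$ algebraic functions of $z,\bar z$?

This is so on flag manifolds, whose metrics are, up to a factor, restrictions of the Fubini--Study metric. A long-standing conjecture says that there are no other compact K\"ahler--Einstein submanifolds of projective space; see \cite{LZ,MS}. Hulin \cite{H} proved that such a submanifold has $\lambda>0$. The wider class of metrics with Nash algebraic potentials, or exponentials of potentials, is used in the rigidity theory of K\"ahler immersions \cite{LM,ZJ,CHW}. To our knowledge, flag manifolds were the only Fano manifolds whose K\"ahler--Einstein metric was known to be algebraic. We show that the homogeneity conjecture does not extend to this class.

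\begin{thm}
There exist non-homogeneous Fano manifolds with algebraic K\"ahler--Einstein metrics. One of them is the bundle $X^9$ of lines in
\[
\OO(-1,0,-1,0)\oplus\OO(0,-1,0,-1)\longrightarrow \PP^1\times\PP^1\times\PP^3\times\PP^3 .
\]
Write its point as the line through $(w\,u\otimes v,\ w'\,u'\otimes v')$, where $u,u'\in\CC^2$ and $v,v'\in\CC^4$, and put
\[
a=|w|^2|u|^2|v|^2,\qquad b=|w'|^2|u'|^2|v'|^2,\qquad R=\sqrt{9a^2+82ab+9b^2}.
\]
Then
\begin{equation}\label{formula}
\omega=\ddb\log\left(|u|^2|u'|^2|v|^6|v'|^6\,\frac{(5a+5b+R)^5}{(3a+3b+R)^3}\right)
\end{equation}
is a K\"ahler form on $X^9$ with $\Ric\omega=\omega$.
\end{thm}

The existence of a K\"ahler--Einstein metric on this bundle is not new. It is due to Sakane \cite{S} and Koiso and Sakane \cite{KS}, whose construction uses Calabi's ansatz \cite{C}; for a recent application see \cite{LP}. Their metrics are explicit in terms of a moment map, and the passage to holomorphic coordinates requires inverting an integral. What is new here is that this inversion is sometimes algebraic, together with the complete list of such cases (Theorem \ref{list}). The criterion is the rationality of the roots of a polynomial. A condition of the same kind singles out the quasi-regular Sasaki--Einstein metrics in \cite{GMSW}, where the K\"ahler quotients are orbifolds.

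For $\lambda<0$ we prove that the metric is not algebraic on almost every hypersurface of degree at least $n+3$ in $\PP^{n+1}$ (Theorem \ref{negative}). We cannot prove this for every canonically polarized manifold. We also do not settle the conjecture on submanifolds of projective space: the metric \eqref{formula} is not induced by a projective embedding.

Section 2 recalls the construction of the metrics and states the classification. Section 3 gives the criterion of algebraicity and proves the main theorem, and Section 4 finds all the bundles which satisfy the criterion. Consequences, the result on negative curvature and some questions are collected in Section 5. That result is proved in the appendix.

\section{Reformulation in terms of one polynomial}

Our convention is $\Ric\omega=-\ddb\log\det(g_{j\bar k})$. Local holomorphic coordinates on a connected projective manifold $X$ will be called \emph{algebraic} if they are algebraic over the field $\CC(X)$.

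\begin{definition}
A real-analytic function $f$ on a connected open subset of $X$ is \emph{algebraic} if $P(z,\bar z,f)=0$ for some nonzero polynomial $P$ and some algebraic coordinates $z$. A K\"ahler metric is \emph{algebraic} if its coefficients in algebraic coordinates are algebraic.
\end{definition}

Algebraic functions are closed under arithmetic operations, differentiation and solving polynomial equations. Any two systems of algebraic coordinates are algebraic over each other, so the choice of coordinates does not matter. A K\"ahler--Einstein metric is real-analytic, and a relation written in rational coordinates propagates over the connected Zariski open set on which they are local coordinates. Hence algebraicity can be tested on any open set. On a Fano manifold the metric with $\Ric\omega=\omega$ is unique up to automorphisms \cite{BM}, so its algebraicity is a property of $X$.

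We fix the following data. For $\alpha$ in a nonempty finite set, $(B_\alpha,\omega_\alpha)$ is a Fano manifold of dimension $d_\alpha\geq1$ with $\Ric\omega_\alpha=\omega_\alpha$, and $L_\alpha$ is a line bundle on it with
\[
c_1(L_\alpha)=k_\alpha\, c_1(B_\alpha),\qquad k_\alpha\in\mathbb{Q},\quad 0<|k_\alpha|<1 .
\]
Let $B=\prod B_\alpha$, $L=\bigotimes L_\alpha$ and $X=\PP(\OO\oplus L)$. (Factors with $k_\alpha=0$ would split off from $X$.) Put
\[
Q(x)=\prod_\alpha(1-k_\alpha x)^{d_\alpha},\qquad G(x)=\int_x^1\xi\, Q(\xi)\,d\xi .
\]
We call $X$ a \emph{Koiso--Sakane bundle} if $G(-1)=0$, and we assume this from now on. Since $Q>0$ on $[-1,1]$ and
\begin{equation}\label{Gprime}
G'=-xQ,
\end{equation}
the polynomial $G$ is positive on $(-1,1)$ and has simple roots at $\pm1$.

In algebraic coordinates on $B_\alpha$ let $\varphi_\alpha=-\log\det g_\alpha$, so that $\omega_\alpha=\ddb\varphi_\alpha$. A power of $L_\alpha$ is isomorphic to a power of the anticanonical bundle. Thus $L_\alpha$ inherits a Hermitian metric, and a suitable root of the coordinate frame of that power is a local frame of $L_\alpha$ with squared norm $e^{-k_\alpha\varphi_\alpha}$. Let $w$ be the corresponding fibre coordinate on $L\subset X$. It completes the coordinates on $B$ to algebraic coordinates on $X$. The logarithm of the squared norm on $L$ is
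\[
s=\log|w|^2-\sum k_\alpha\varphi_\alpha .
\]

By \eqref{Gprime}, the function $Q/G$ has residue $1$ at $-1$ and residue $-1$ at $1$. Hence the equation
\begin{equation}\label{ode}
ds=\frac{Q(x)}{G(x)}\,dx
\end{equation}
defines an increasing diffeomorphism $s\mapsto x$ from $\mathbb{R}$ onto $(-1,1)$, unique up to a translation of $s$. We regard $x$ as a function on the complement of the zero section in $L$.

The next lemma is from \cite{S,KS}. We include the proof because we need the formulas.

\begin{lemma}\label{ke}
Let $\Phi=\sum\varphi_\alpha-\log G(x)$. Then $\omega=\ddb\Phi$ extends to a K\"ahler form on $X$ with $\Ric\omega=\omega$.
\end{lemma}

\begin{proof}
Put $F(s)=-\log G(x(s))$. By \eqref{Gprime} and \eqref{ode}, $F'=x$ and $F''=G/Q$. As $\ddb s=-\sum k_\alpha\omega_\alpha$, we get
\begin{equation}\label{ansatz}
\omega=\sum(1-k_\alpha x)\,\omega_\alpha+\frac{G(x)}{Q(x)}\;i\,\partial s\wedge\bar\partial s .
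\end{equation}
This form is positive and does not depend on the charts. Its determinant is
\[
Q(x)\,e^{-\sum\varphi_\alpha}\cdot\frac{G(x)}{Q(x)\,|w|^2}=|w|^{-2}e^{-\Phi},
\]
so $\Ric\omega=\omega$.

Near $x=-1$ the function $\tau=e^s$ equals $1+x$ times a positive analytic function of $x$. So $x=-1+c\tau+\dots$ is analytic in $\tau$, with $c>0$. Therefore $F+s=f(\tau)$ with $f$ analytic and $f'(0)=c$, and
\[
\Phi+\log|w|^2=\sum(1+k_\alpha)\varphi_\alpha+f\big(|w|^2e^{-\sum k_\alpha\varphi_\alpha}\big).
\]
This potential is smooth and strictly plurisubharmonic along $w=0$. For the section at infinity, replace $(w,s,x,k_\alpha)$ by $(1/w,-s,-x,-k_\alpha)$.
\end{proof}

Here is the precise form of our result.

\begin{theorem}\label{list}
If the K\"ahler--Einstein metric of a Koiso--Sakane bundle is algebraic, then there is an integer $q\geq4$, not divisible by $3$, such that
\[
B=\PP^1\times\PP^1\times B_-\times B_+,\qquad L=\OO(-1)\boxtimes\OO(1)\boxtimes H_-^{-1}\boxtimes H_+,
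\]
where
\[
\dim B_\pm=\frac{q^2-7}{3},\qquad c_1(B_\pm)=q\,c_1(H_\pm).
\]
Conversely, if $B_\pm$ are Fano manifolds with these two properties and with algebraic K\"ahler--Einstein metrics, then $\PP(\OO\oplus L)$ is a Koiso--Sakane bundle and its metric is algebraic. Every such $q$ occurs. The resulting manifolds have dimension $(2q^2-5)/3$ and are not homogeneous.
\end{theorem}

\section{Proof for the nine-dimensional bundle}

Let $y_1,\dots,y_r$ be the distinct complex roots of $G$, and $m_1,\dots,m_r$ their multiplicities. None of them is zero. The rational function $Q/G=-G'/(xG)$ has only simple poles and is $O(x^{-2})$ at infinity. Hence
\begin{equation}\label{fractions}
\frac{Q}{G}=-\sum_{j}\frac{m_j/y_j}{x-y_j},\qquad\qquad \sum_j\frac{m_j}{y_j}=0 .
\end{equation}

\begin{lemma}\label{sufficient}
If all $\omega_\alpha$ are algebraic and all roots of $G$ are rational, then $\omega$ is algebraic.
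\end{lemma}

\begin{proof}
The functions $e^{\varphi_\alpha}=1/\det g_\alpha$ are algebraic, and so is $e^s$. By \eqref{ode} and \eqref{fractions},
\begin{equation}\label{product}
e^s=\mathrm{const}\cdot\prod_j|x-y_j|^{-m_j/y_j}.
\end{equation}
The exponents are rational, so a power of $e^s$ is a nonconstant rational function of $x$. Thus $x$ is algebraic. Then $e^\Phi$ is algebraic, and so are the derivatives of $\Phi$.
\end{proof}

\begin{lemma}\label{necessary}
If $\omega$ is algebraic, then all roots of $G$ are rational.
\end{lemma}

\begin{proof}
By \eqref{ansatz}, $|w|^2g_{w\bar w}=G(x)/Q(x)$. The right side is a nonconstant rational function of $x$, so $x$ is algebraic. Restrict a polynomial relation for $x$ to a generic ray, on which the point of $B$ and $\arg w$ are fixed. We obtain a nonzero polynomial relation between $x$ and $|w|$. Since $x$ is not constant on the ray, $|w|$ is an algebraic function of $x$ there.

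By \eqref{ode}, the logarithmic derivative of this function is $Q/2G$. On the other hand, each residue of the logarithmic derivative of an algebraic function is the leading exponent of a Puiseux series, and so is rational. By \eqref{fractions}, all the numbers $m_j/y_j$ are rational.
\end{proof}

\begin{lemma}\label{nonhom}
If $B$ has a factor $\PP^1$ on which $L$ has degree $-1$, then $X$ is not homogeneous, either as a complex or as a Riemannian manifold.
\end{lemma}

\begin{proof}
The argument is standard; compare \cite{LP}. The normal bundle of the zero section is $L$. So the restriction of $TX$ to some rational curve has the quotient $\OO(-1)$, and $TX$ is not generated by holomorphic vector fields. Killing fields of a compact K\"ahler manifold are holomorphic, which gives the second statement.
\end{proof}

\begin{theorem}\label{nine}
The form \eqref{formula} is an algebraic K\"ahler--Einstein form on $X^9$, and $X^9$ is not homogeneous.
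\end{theorem}

\begin{proof}
We have $X^9=\PP(\OO\oplus L)$ with $L=\OO(-1,1,-1,1)$. The numbers $k_\alpha$ are $-\frac12,\frac12,-\frac14,\frac14$, and $Q$ is proportional to $(4-x^2)(16-x^2)^3$. The identity
\[
\frac{d}{dx}\Big[(1-x^2)(16-x^2)^4\Big]=-10\,x\,(4-x^2)(16-x^2)^3
\]
shows that $G$ is proportional to $(1-x^2)(16-x^2)^4$. In particular $G(-1)=0$, and Lemmas \ref{ke}, \ref{sufficient} and \ref{nonhom} apply.

It remains to compute $\Phi$. We work in the chart where $w'$ and the first components of $u,u',v,v'$ equal $1$. Up to additive constants,
\[
\sum\varphi_\alpha=\log\big(|u|^4|u'|^4|v|^8|v'|^8\big),\qquad s=\log(a/b).
\]
With a suitable choice of the constant in \eqref{product}, there is a positive function $\kappa$ such that
\[
a=\kappa(1+x)(4+x),\qquad b=\kappa(1-x)(4-x).
\]
Then $a+b=2\kappa(4+x^2)$ and $a-b=10\kappa x$. Since $R^2=25(a+b)^2-16(a-b)^2$, we find $R=10\kappa(4-x^2)$. Consequently
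\[
5a+5b+R=80\kappa,\quad 3a+3b+R=4\kappa(16-x^2),\quad ab=\kappa^2(1-x^2)(16-x^2),
\]
and
\[
\frac{(5a+5b+R)^5}{(3a+3b+R)^3}=\mathrm{const}\cdot\frac{ab}{G(x)} .
\]
So the function under the logarithm in \eqref{formula} is a constant multiple of $|w|^2e^\Phi$.
\end{proof}

\section{Classification of the algebraic bundles}

\begin{lemma}\label{four}
If all roots of $G$ are real, then it has exactly four distinct roots,
\[
-p<-1<1<q,\qquad\text{with } p,q>2,
\]
and the roots of $G'$ which are not roots of $G$ are $-2$, $0$ and $2$, all simple.
\end{lemma}

\begin{proof}
Let $M=\deg G$. The roots of $G$ account for $M-r$ roots of $G'$, counted with multiplicity. By Rolle's theorem each of the $r-1$ gaps between consecutive roots of $G$ contains one more. This exhausts the degree of $G'$, so each gap contains exactly one root of $G'$, and it is simple.

By \eqref{Gprime}, a nonzero root of $G'$ has the form $1/k$, and its multiplicity is the sum of the $d_\alpha$ with $k_\alpha=k$. If it is simple, it comes from one factor of dimension $1$, that is, from $\PP^1$. Then $2k=\deg L_\alpha$ is an integer and $0<|k|<1$, so $1/k=\pm2$. Thus the critical points in the gaps lie in $\{-2,0,2\}$, and $r\leq4$.

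The roots $\pm1$ are simple and $M\geq3$, so $r\geq3$. Their terms in the second equality of \eqref{fractions} cancel, which excludes $r=3$. Hence $r=4$, and all three points $-2,0,2$ occur in the gaps. As $(-1,1)$ is a gap, the lemma follows.
\end{proof}

\begin{lemma}\label{poly}
All roots of $G$ are rational if and only if $G$ is proportional to
\begin{equation}\label{answer}
(1-x^2)(q^2-x^2)^m,\qquad m=\frac{q^2-4}{3},
\end{equation}
where $q\geq4$ is an integer not divisible by $3$.
\end{lemma}

\begin{proof}
Suppose the roots are rational. By Lemma \ref{four},
\[
\frac{G'}{G}=\frac{M\,x\,(x^2-4)}{(x^2-1)(x-q)(x+p)} .
\]
The residues at $1$ and $-1$ are both equal to $1$. This gives
\[
3M=2(q-1)(p+1)=2(q+1)(p-1),
\]
so $p=q$ and $M=2(q^2-1)/3$. The residues at $\pm q$ are then equal to $m=(q^2-4)/3$, and $G$ has the form \eqref{answer}. The multiplicity $m$ is an integer, and $q$ is rational with $q^2=3m+4$. So $q$ is an integer not divisible by $3$, and $q>2$ gives $q\geq4$. The converse is obvious.
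\end{proof}

\begin{lemma}\label{exist}
For every integer $q\geq4$ not divisible by $3$ there is a Fano manifold of dimension $(q^2-7)/3$ whose first Chern class is divisible by $q$ and whose K\"ahler--Einstein metric is algebraic.
\end{lemma}

\begin{proof}
Consider $\PP^{q-1}$, the smooth quadric $S_q\subset\PP^{q+1}$, and the Grassmannians $\Gr(2,q)$ and $\Gr(3,q)$. Their dimensions are $q-1$, $q$, $2q-4$ and $3q-9$. Each has first Chern class equal to $q$ times the hyperplane class. Its K\"ahler--Einstein metric is a multiple of the induced Fubini--Study metric, hence algebraic. The following products have the required dimension:
\[
\begin{array}{ll}
q=4: & \PP^3,\\[2pt]
q=7: & S_7\times S_7,\\[2pt]
q=3j+2,\ j\geq1: & \Gr(2,q)\times(\PP^{q-1})^{j-1},\\[2pt]
q=3j+1,\ j\geq3\text{ odd}: & \Gr(3,q)\times S_q\times\Gr(2,q)^{(j-3)/2},\\[2pt]
q=3j+1,\ j\geq4\text{ even}: & \Gr(3,q)\times(\PP^{q-1})^2\times\Gr(2,q)^{(j-4)/2}.
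\end{array}
\]
Indeed, the dimension is $3j^2+4j-1$ in the third line and $3j^2+2j-2$ in the last two, and this equals $(q^2-7)/3$ in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
Since $q^2+m=4(m+1)$, the derivative of \eqref{answer} is
\[
-2(m+1)\,x\,(4-x^2)(q^2-x^2)^{m-1}.
\]
So $G$ is proportional to \eqref{answer} if and only if
\[
Q=\Big(1-\frac{x^2}{4}\Big)\Big(1-\frac{x^2}{q^2}\Big)^{m-1},
\]
and in this case $G(-1)=0$. Let $B_\pm$ be the product of the factors with $k_\alpha=\pm1/q$. As $m-1=(q^2-7)/3$, this equality for $Q$ says exactly that $B$ and $L$ are as in the theorem.

Now Lemmas \ref{necessary} and \ref{poly} give the first assertion, and Lemma \ref{sufficient} gives the converse. Every $q$ occurs by Lemma \ref{exist}. The dimension is $2m+1=(2q^2-5)/3$, and the manifolds are not homogeneous by Lemma \ref{nonhom}.
\end{proof}

\section{Consequences and questions}

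\begin{corollary}
Non-homogeneous Fano manifolds with algebraic K\"ahler--Einstein metrics exist in every dimension $n\geq9$. No Koiso--Sakane bundle of dimension less than $9$ has an algebraic K\"ahler--Einstein metric.
\end{corollary}

\begin{proof}
For the first statement take $X^9\times\PP^{n-9}$, whose tangent bundle is again not globally generated. The second follows from Theorem \ref{list}.
\end{proof}

For example, the threefold $\PP(\OO\oplus\OO(-1,1))$ over $\PP^1\times\PP^1$ has $16G=(1-x^2)(7-x^2)$, and its metric is not algebraic because $\sqrt7$ is irrational. The next algebraic case after $X^9$ is $q=5$, where one may take the base $\PP^1\times\PP^1\times\Gr(2,5)\times\Gr(2,5)$.

\begin{note}
No multiple of \eqref{formula} is induced by a holomorphic map to a projective space. Otherwise $\det(g_{j\bar k})$ would be a rational function of $z,\bar z$. On the fibre over the origin of our chart, and for real $w$, this determinant is proportional to
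\[
\frac{(3w^2+3+R)^3}{(5w^2+5+R)^5},\qquad R=\sqrt{9w^4+82w^2+9}.
\]
Analytic continuation in $w$ replaces $R$ by $-R$. The new branch vanishes at $w=0$ and the original one does not, so the function is not rational.
\end{note}

We turn to negative curvature. A smooth hypersurface of degree $d\geq n+3$ in $\PP^{n+1}$ has a unique metric with $\Ric\omega=-\omega$, by the theorem of Aubin and Yau \cite{A,Y}.

\begin{theorem}\label{negative}
Let $n\geq1$ and $d\geq n+3$. The forms of degree $d$ which define a smooth hypersurface in $\PP^{n+1}$ with an algebraic K\"ahler--Einstein metric lie in a countable union of closed nowhere dense sets of measure zero. The same is true if only the volume form of the metric is required to be algebraic.
\end{theorem}

The proof is given in the appendix.

\begin{question}
Can a K\"ahler--Einstein metric of negative curvature on a compact manifold be algebraic at all? Theorem \ref{negative} does not exclude any particular hypersurface.
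\end{question}

\begin{question}
What is the least dimension of a non-homogeneous Fano manifold with an algebraic K\"ahler--Einstein metric?
\end{question}

\begin{question}
Is a Fano manifold homogeneous if the coefficients of its K\"ahler--Einstein metric are rational functions of $z,\bar z$? By \eqref{formula}, a quadratic extension of the field of such functions is already too large for this conclusion.
\end{question}

\section{Appendix: the proof of Theorem \ref{negative}}

This section does not use the previous ones, apart from the definition of algebraicity. The idea is that a cusp forms when the hypersurface breaks into two components, and the logarithm in the volume form of a cusp cannot be approximated by algebraic functions of bounded degree. The formation of cusps is well known, and much more precise results are in \cite{T,SSW}. We need only two rough estimates, which we prove directly by the usual barrier arguments.

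Let $\mathcal U$ be the connected manifold of forms $F(Z_0,\dots,Z_{n+1})$ of degree $d$ for which the hypersurface $X_F$ is smooth. Put
\[
k=d-n-2\geq1,\qquad \FS=\ddb\log|Z|^2,\qquad \|\nabla F\|=|\nabla F|/|Z|^{d-1}.
\]
In the chart $Z_{n+1}=1$ we write $z_j=Z_j$. We use $z=(z_1,\dots,z_n)$ as local coordinates on the part $X_F^\circ$ of $X_F$ in this chart where $\partial F/\partial Z_0\neq0$. This set is nonempty and connected.

The determinant of $\FS$ on $X_F^\circ$ equals
\[
\frac{|Z\wedge\partial_1Z\wedge\dots\wedge\partial_nZ|^2}{|Z|^{2n+2}}=\frac{|\nabla F|^2}{|\partial F/\partial Z_0|^2\,|Z|^{2n+2}} .
\]
Hence the volume form $\mu=\FS^n/\|\nabla F\|^2$ has Ricci form $-k\FS$. Let $\omega$ be the K\"ahler--Einstein form, and define $\varphi$ by $\omega^n=e^\varphi\mu$. Then $\omega=k\FS+\ddb\varphi$, and the determinant of $\omega$ is
\begin{equation}\label{K}
K=e^{\varphi}\,|Z|^{2k}\,|\partial F/\partial Z_0|^{-2}.
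\end{equation}

\begin{definition}
$\Sigma_N$ is the set of $F\in\mathcal U$ such that $P(z,\bar z,K)=0$ on $X_F^\circ$ for some nonzero polynomial $P$ of degree at most $N$.
\end{definition}

By analyticity, it is the same to require this on a nonempty open subset of $X_F^\circ$. If the metric, or only its volume form, is algebraic, then $F\in\Sigma_N$ for some $N$.

\begin{lemma}\label{analytic}
Locally on $\mathcal U$, the set $\Sigma_N$ is the common zero set of a family of real-analytic functions.
\end{lemma}

\begin{proof}
Fix $F^0\in\mathcal U$. For $F$ close to $F^0$ and $p\in X_{F^0}$, let $\Psi_F(p)$ be the point near $p$ where $X_F$ meets the projective line normal to $X_{F^0}$ at $p$. The maps $\Psi_F\colon X_{F^0}\to X_F$ are diffeomorphisms, real-analytic in $(F,p)$.

Pull back by $\Psi_F$ the equation
\[
\log\frac{(k\FS+\ddb\varphi)^n}{\mu}-\varphi=0.
\]
Near the solution for $F^0$, its left side is a real-analytic map of $(F,\varphi)\in\mathcal U\times C^{2,1/2}$ into $C^{0,1/2}$. The derivative in $\varphi$ is $\Delta-1$, which is invertible. By the analytic implicit function theorem, the solution depends real-analytically on $F$.

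Fix a nonempty open set $V\Subset X_{F^0}^\circ$. For $p\in V$, the values of $z,\bar z,K$ at $\Psi_F(p)$ are real-analytic functions of $F$, on a neighbourhood of $F^0$ independent of $p$. Let $M_1,\dots,M_\ell$ be the monomials of degree at most $N$ in $z,\bar z,K$. They are linearly dependent on $\Psi_F(V)$ if and only if $\det\big(M_i(\Psi_F(p_j))\big)=0$ for all $p_1,\dots,p_\ell\in V$.
\end{proof}

To show that $\Sigma_N\neq\mathcal U$, consider the pencil
\[
F_t=Z_1A-tE,\qquad \deg A=d-1,\quad \deg E=d .
\]
We choose $A$ and $E$ general, so that the hypersurfaces $Z_1=0$, $A=0$ and $E=0$ are smooth and cross normally. After a linear change of coordinates preserving $Z_1$, we may assume that $A=0$, $\partial A/\partial Z_0\neq0$ and $E\neq0$ at the origin of the affine chart. We scale $A$ so that the function
\[
\rho=\frac{|Z_1|^2}{|Z|^2}+\frac{|A|^2}{|Z|^{2d-2}}
\]
is at most $2$. Below, $t\neq0$ is small, objects attached to $F_t$ carry the index $t$, and the positive constants $c,C,c_\varepsilon$ do not depend on $t$.

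\begin{lemma}\label{gradient}
On $X_t$ we have $\|\nabla F_t\|^2\geq c(\rho+|t|^2)$. In particular, $F_t\in\mathcal U$.
\end{lemma}

\begin{proof}
By compactness it suffices to check this near each point $p$ of $\{Z_1A=0\}$. Normalize $|Z|=1$ and write
\[
\nabla F_t=A\,\nabla Z_1+Z_1\nabla A-t\,\nabla E .
\]
If $\rho(p)\neq0$, then $\nabla(Z_1A)\neq0$ at $p$. If $\rho(p)=E(p)=0$, the three gradients on the right are independent at $p$. If $\rho(p)=0$ and $E(p)\neq0$, the first two are independent, and $|t|=|Z_1A/E|\leq C\rho$ on $X_t$ near $p$. The estimate follows in each case.
\end{proof}

\begin{lemma}\label{lower}
For $0<\varepsilon\leq1/(6d)$ we have $e^{\varphi_t}\geq c_\varepsilon\rho^\varepsilon$ on $X_t$.
\end{lemma}

\begin{proof}
The function $|Z|^{2d-2}\rho$ is a sum of squared moduli of forms of degree $d-1$. So the form $\theta=\ddb\log\rho+(d-1)\FS$ is nonnegative where $\rho>0$. Hence the smooth form
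\[
\eta=\ddb\rho+(d-1)\rho\,\FS=\rho\,\big(\theta+i\,\partial\log\rho\wedge\bar\partial\log\rho\big)
\]
is nonnegative on $\PP^{n+1}$. It has rank two along $\{\rho=0\}$. Therefore, near this set, its restriction to any complex tangent hyperplane has trace at least $c$ with respect to $\FS$.

Using $\theta\geq\varepsilon\theta$, we get
\[
\ddb\rho^\varepsilon=\varepsilon\rho^\varepsilon\big(\theta-(d-1)\FS+\varepsilon\, i\,\partial\log\rho\wedge\bar\partial\log\rho\big)
\geq\varepsilon^2\rho^{\varepsilon-1}\eta-2\varepsilon(d-1)\FS .
\]
Thus the function $\psi=\varepsilon\log\rho+\rho^\varepsilon$ satisfies
\[
k\FS+\ddb\psi\geq\tfrac12\FS+\varepsilon^2\rho^{\varepsilon-1}\eta .
\]
Restrict this to $X_t$ and take the $n$-th power. The bound on the trace and Lemma \ref{gradient} give
\[
(k\FS+\ddb\psi)^n\geq c_\varepsilon\,\rho^{\varepsilon-1}\FS^n\geq c_\varepsilon'\,\rho^\varepsilon\mu_t .
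\]
The function $\varphi_t-\psi$ tends to $+\infty$ as $\rho\to0$, so it attains its minimum on $X_t$ at a point where $\rho>0$. At this point $\omega_t\geq k\FS+\ddb\psi$. Hence $e^{\varphi_t}\geq c_\varepsilon'\rho^\varepsilon$ there, and the minimum is at least $\log c_\varepsilon'-2$. As $\psi\geq\varepsilon\log\rho$, the lemma follows.
\end{proof}

The functions $h=A/E,\,z_1,\dots,z_n$ are coordinates near the origin of the affine chart. Fix a small box $|h|,|z_j|<\delta$. In this box $X_t$ is given by $z_1h=t$, so it is a graph over the region $|t|/\delta<|z_1|<\delta$, $|z_2|,\dots,|z_n|<\delta$.

\begin{lemma}\label{twosided}
At the points of this graph with $\sqrt{|t|}\leq r=|z_1|<\delta$ and $|z_2|,\dots,|z_n|<\delta/2$, we have
\begin{equation}\label{bounds}
c_\varepsilon\,r^{2\varepsilon-2}\leq K_t\leq\frac{C}{r^2\log^2(\delta/r)} .
\end{equation}
\end{lemma}

\begin{proof}
On the graph, $\partial F_t/\partial Z_0=E\,z_1\,\partial h/\partial z_0$ is comparable to $r$ in modulus, and $\rho\geq cr^2$. The lower bound now follows from \eqref{K} and Lemma \ref{lower}.

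The upper bound is the Ahlfors--Schwarz lemma for volume forms. Suppose that a smooth plurisubharmonic function $U$ satisfies $\det(U_{j\bar k})=e^U$ on a polydisc $|\zeta_j|<R_j$. The function
\[
W=\sum_j\log\frac{2R_j^2}{(R_j^2-|\zeta_j|^2)^2}
\]
satisfies the same equation and tends to $+\infty$ at the boundary. After shrinking the radii slightly, $U-W$ has an interior maximum, and there $e^U=\det(U_{j\bar k})\leq\det(W_{j\bar k})=e^W$. So $e^{U(0)}\leq\prod 2R_j^{-2}$.

We apply this to $U=\log(|z_1|^2K_t)$ in the coordinates $(\log z_1,z_2,\dots,z_n)$ on the universal cover of the graph. Since $r^2\geq|t|$, this cover contains the polydisc about our point with $R_1=\log(\delta/r)$ and $R_2=\dots=R_n=\delta/2$.
\end{proof}

\begin{lemma}\label{proper}
For each $N$, we have $F_t\notin\Sigma_N$ for all sufficiently small $t\neq0$.
\end{lemma}

\begin{proof}
Suppose that $F_t\in\Sigma_N$ for a sequence $t\to0$, and fix $\varepsilon<\min\big(1/(2N),1/(6d)\big)$. For each $t$, restrict the relation for $K_t$ to a generic ray, on which $\arg z_1$ and $z_2,\dots,z_n$ are fixed and $|z_j|<\delta/2$ for $j\geq2$. We obtain a nonzero polynomial $P_t(r,K)$ of degree at most $N$ with $P_t(r,K_t)=0$ on the ray. After normalizing the coefficients and passing to a subsequence, $P_t$ converges to a polynomial $P_0\neq0$.

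For each fixed $r\in(0,\delta)$, the values $K_t$ eventually lie in the compact interval \eqref{bounds}. So $P_0(r,\cdot)$ has a root $K(r)$ in this interval. In the equation $P_0(r,K(r))=0$ the two largest terms are comparable in modulus. Along some sequence $r\to0$ they come from the same two monomials $r^iK^j$ and $r^{i'}K^{j'}$, and then $j\neq j'$. Along this sequence $K(r)$ is comparable to $r^\gamma$, where $\gamma=(i-i')/(j'-j)$ has denominator at most $N$.

The upper bound in \eqref{bounds} forces $\gamma>-2$, hence $\gamma\geq-2+1/N$. The lower bound forces $\gamma\leq-2+2\varepsilon$. This contradicts the choice of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
By Lemma \ref{analytic} and the identity theorem, both $\Sigma_N$ and its interior are closed in $\mathcal U$. Since $\mathcal U$ is connected and $\Sigma_N\neq\mathcal U$ by Lemma \ref{proper}, the interior is empty. So $\Sigma_N$ is locally contained in the zero set of a nonzero real-analytic function. It is therefore nowhere dense and has measure zero. It remains to take the union over $N$.
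\end{proof}

\end{document}
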